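\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\card}{\operatorname{card}}

\title{A two-point proof of the perfect sampling\\
characterization of weak ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whiteley and Lee showed that coupling from the past with independent updates
is successful for a finite nonhomogeneous Markov chain exactly when the
backward products of its transition matrices are weakly ergodic. We give a
short proof, based on one matrix inequality for the probabilities that two
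trajectories have not met. It needs no estimate for the joint motion of all
the trajectories and no decomposition of time into blocks, and it shows that
pairwise independent updates suffice. We also derive the accompanying
characterizations by tail triviality and, for hidden Markov models, by
conditional ergodicity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Coupling From the Past (CFTP), due to \citet{PW}, samples the invariant
distribution of a Markov chain by composing random maps from ever earlier
times until the composition is constant. For homogeneous chains, \citet{FT}
identified uniform ergodicity as the condition under which a scheme of this
kind can terminate. \citet{WL} found the counterpart for nonhomogeneous chains
on a finite set, where the right condition is weak ergodicity of backward
products.

The purpose of this paper is to give a simpler proof of their theorem. The
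earlier proofs known to us estimate the chance that the trajectories from all
initial states arrive at one chosen state. We follow only two trajectories,
whose probability of disagreement satisfies a linear recursion. All three
theorems of \citet{WL} are proved below in full, without appeal to any result
of that paper.

\subsection{Backward products and absolute probabilities}

Time is indexed by $\TT:=\{\ldots,-2,-1,0\}$. Let $M=(M_n)_{n\in\TT}$ be
stochastic matrices on $E=\{1,\ldots,s\}$, with backward products
\[
M_{k,k}:=Id,\qquad M_{n,k}:=M_{n+1}M_{n+2}\cdots M_k,\quad n<k.
\]
These are \emph{weakly ergodic} if
\begin{equation}\label{eq:weak}
\lim_{n\to-\infty}\bigl[M_{n,k}(x,z)-M_{n,k}(x',z)\bigr]=0,
\qquad\forall\,k\in\TT,\ x,x',z\in E.
\end{equation}
A sequence of \emph{absolute probabilities} is a sequence
$\pi=(\pi_n)_{n\in\TT}$ of distributions on $E$ with $\pi_{n-1}M_n=\pi_n$ for
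every $n$. We write $\Pi_M$ for the set of such sequences. Each $\pi\in\Pi_M$
determines a law $\bP_\pi$ on $E^{\TT}$, under which the coordinate process
$X$ is a Markov chain with transitions $M$ and marginals $\pi$.

\subsection{Perfect sampling and pairs of trajectories}

Theorem~\ref{thm:main}, the main result, says that CFTP with independent
updates terminates almost surely for every target time if and only if
\eqref{eq:weak} holds, and that it then samples the unique absolute
probabilities. The difficulty lies in deducing termination from
\eqref{eq:weak}.

Our argument is as follows. Fix the target time, and let $D_n(x,x')$ be the
probability that the trajectories started at time $n$ from $x$ and $x'$
disagree at that time. Conditioning on one step gives, entrywise,
\[
D_{n-1}\le M_nD_nM_n^{\top}.
\]
Iteration produces the backward products. Their rows are asymptotically equal,
and two independent draws from one distribution on $E$ coincide with
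probability at least $1/s$. Since $D_n$ vanishes on the diagonal, the number
$d:=\limsup_{n\to-\infty}\max D_n$ satisfies $d\le(1-1/s)d$, so $d=0$.

\subsection{Tail triviality and hidden Markov models}

Theorem~\ref{thm:tail} adds a further equivalent condition, namely that all
the laws $\bP_\pi$ induce the same $\{0,1\}$-valued measure on the tail
$\sigma$-algebra. One half of this can be read off from the sampler, which
expresses the chain in terms of independent random maps. The signal of a hidden
Markov model (HMM) is a nonhomogeneous chain once the observations are fixed,
and Theorem~\ref{thm:hmm} is the resulting statement for that setting.

Section~\ref{sec:prelim} recalls the classical forms of weak ergodicity.
Section~\ref{sec:perfect} discusses earlier proofs and contains the whole of
the new argument. Sections~\ref{sec:tail} and~\ref{sec:hmm} treat tail
triviality and HMMs, and Section~\ref{sec:discussion} records two by-products.
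Two standard facts are proved in the appendix. Results of \citet{WL} are
numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

Inequalities between matrices are entrywise, and $K^\top$ is the transpose of
$K$. The total variation distance between distributions $p,q$ on $E$ and the
Dobrushin coefficient of a stochastic matrix $K$ are
\begin{gather*}
\|p-q\|:=\max_{A\subset E}|p(A)-q(A)|=1-\sum_{z\in E}\min\{p(z),q(z)\},\\
\beta(K):=\max_{x,x'\in E}\|K(x,\cdot)-K(x',\cdot)\|.
\end{gather*}
The next proposition is classical; see \citet{Kol} and
\citet[Chapter~4]{Sen}. We use it only to pass between the four forms of the
hypothesis and to know that $\Pi_M$ is nonempty. The appendix has a proof.

\begin{prop}\label{prop:classical}
The set $\Pi_M$ is nonempty, and the following are equivalent.
\begin{enumerate}
\item The backward products are weakly ergodic, as in \eqref{eq:weak}.
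\item $\card(\Pi_M)=1$.
\item $\beta(M_{n,k})\to0$ as $n\to-\infty$, for every $k\in\TT$.
\item $\sum_{i\ge0}[1-\beta(M_{n_{i+1},n_i})]=\infty$ for some times
$0\ge n_0>n_1>\cdots$.
\end{enumerate}
\end{prop}

\section{Perfect sampling via the two-point motion}\label{sec:perfect}

\subsection{Background}

We know of two proofs that weak ergodicity forces coalescence.
\citet[Lemma~1]{WL} show that if one column of $M_{n,k}$ is bounded below by
$\epsilon$, then all $s$ trajectories merge between times $n$ and $k$ with
probability at least $\epsilon^s$. They do so by induction on the number of
trajectories, conditioning on the full paths of those already placed. They
then use the convergence of $M_{n,k}(x,\cdot)$ to $\pi_k$ to find infinitely
many disjoint blocks of time to which this estimate applies.
\citet[Theorem~1]{PVFT} prove the same equivalence in the language of a voter
model, with time reversed. Their proof is built on the same plan: a positive
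correlation lemma gives the bound $(2s)^{-s}$ on suitable blocks, and the
second Borel--Cantelli lemma concludes.

The ingredients of our proof have a long history. Following two trajectories
which move independently until they meet is the method of \citet{Doe};
\citet[Example~2.2]{GH} apply it to the present coupling for irreducible
aperiodic homogeneous chains. First-step equations for a pair of trajectories
are familiar from identity by descent in genetics \citep{Mal} and from the
voter model \citep{HL}. Our contribution is to relax that equation to a matrix
inequality and take two limits in it. This replaces both the $s$-trajectory
estimate and the construction of blocks.

\subsection{The coupling}

Let $(\Phi_n)_{n\in\TT}$ be independent random maps from $E$ to $E$, defined
under a probability measure $\bQ$, such that for every $n$,
\begin{gather}
\Phi_n(x)\text{ has law }M_n(x,\cdot)\text{ for each }x,\label{eq:marginal}\\
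\Phi_n(x)\text{ and }\Phi_n(x')\text{ are independent whenever }x\ne x'.
\label{eq:pairwise}
\end{gather}
The coupling of \citet{WL} is the special case in which all the variables
$\Phi_n(x)$ are mutually independent. Let $\Phi_{k,k}$ be the identity and, for
$n<k$, put $\Phi_{n,k}:=\Phi_k\circ\cdots\circ\Phi_{n+1}$. Then
$\Phi_{n,k}(x)$ has law $M_{n,k}(x,\cdot)$. The coalescence times are
\[
T_k:=\sup\{n<k:\Phi_{n,k}\text{ is constant}\},\qquad\sup\emptyset:=-\infty,
\]
and the coupling is \emph{successful} if $\bQ(T_k>-\infty)=1$ for all
$k\in\TT$. The output $Z_k$ is the constant value of $\Phi_{T_k,k}$ when
$T_k>-\infty$, and is set to $1$ otherwise. Composing a constant map with
earlier maps does not change it, so for $n<k$,
\begin{equation}\label{eq:stable}
T_k\ge n\iff\Phi_{n,k}\text{ is constant}\iff\Phi_{n,k}\equiv Z_k.
\end{equation}

\begin{thm}\label{thm:main}
The coupling is successful if and only if the equivalent conditions 1--4 of
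Proposition~\ref{prop:classical} hold. In that case $Z_k=\Phi_{T_k,k}(x)$ has
law $\pi_k$ for all $k\in\TT$ and $x\in E$, where $\pi$ is the only member of
$\Pi_M$.
\end{thm}

\begin{rem}
For mutually independent updates this is Theorem~1 of \citet{WL}. Their
Lemma~1 is false if only \eqref{eq:pairwise} is assumed; see
Section~\ref{sub:dependent}.
\end{rem}

The two directions are Propositions~\ref{prop:forward}
and~\ref{prop:converse}, and the first rests on Lemma~\ref{lem:key}. Fix
$k\in\TT$, and for $n\le k$ define
\[
D_n(x,x'):=\bQ\bigl(\Phi_{n,k}(x)\ne\Phi_{n,k}(x')\bigr),\qquad
d_n:=\max_{x,x'\in E}D_n(x,x').
\]

\begin{lem}\label{lem:key}
For $m<n\le k$,
\[
d_m\le\Bigl(1-\frac{[1-\beta(M_{m,n})]^2}{s}\Bigr)\,d_n.
\]
\end{lem}

\begin{proof}
We have $\Phi_{n-1,k}=\Phi_{n,k}\circ\Phi_n$, and the two factors are
independent. So for $x\ne x'$, \eqref{eq:marginal} and \eqref{eq:pairwise} give
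\[
D_{n-1}(x,x')=\sum_{z,z'}M_n(x,z)M_n(x',z')D_n(z,z').
\]
For $x=x'$ the left side is zero and the right side is nonnegative. Hence
$D_{n-1}\le M_nD_nM_n^\top$ for every $n\le k$. Multiplication by nonnegative
matrices preserves inequalities, so iteration yields
\[
D_m\le M_{m,n}D_nM_{m,n}^\top.
\]
Let $p,q$ be rows $x,x'$ of $M_{m,n}$. As $D_n$ has zero diagonal,
\[
D_m(x,x')\le d_n\sum_{z\ne z'}p(z)q(z')=d_n\Bigl(1-\sum_zp(z)q(z)\Bigr).
\]
Finally, by the Cauchy--Schwarz inequality,
\[
\sum_zp(z)q(z)\ge\sum_z\min\{p(z),q(z)\}^2\ge\frac{(1-\|p-q\|)^2}{s}
\ge\frac{[1-\beta(M_{m,n})]^2}{s}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:forward}
If condition 3 of Proposition~\ref{prop:classical} holds, the coupling is
successful.
\end{prop}

\begin{proof}
Put $d:=\limsup_{n\to-\infty}d_n\in[0,1]$. Letting $m\to-\infty$ in
Lemma~\ref{lem:key} gives $d\le(1-1/s)d_n$. Letting $n\to-\infty$ then gives
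$d\le(1-1/s)d$, so $d=0$. A nonconstant map takes different values at $1$ and
at some $x\ne1$, so by \eqref{eq:stable},
\begin{equation}\label{eq:union}
\bQ(T_k<n)\le(s-1)\,d_n\longrightarrow0,\qquad n\to-\infty.
\end{equation}
Thus $T_k>-\infty$ almost surely, and $k$ was arbitrary.
\end{proof}

The other direction is the usual argument of \citet{PW}.

\begin{prop}\label{prop:converse}
If the coupling is successful, then \eqref{eq:weak} holds, and $Z_k$ has law
$\pi_k$ for every $\pi\in\Pi_M$ and $k\in\TT$.
\end{prop}

\begin{proof}
By \eqref{eq:stable}, for all $x,z\in E$,
\[
|M_{n,k}(x,z)-\bQ(Z_k=z)|\le\bQ(T_k<n)\longrightarrow0,\qquad n\to-\infty.
\]
The limit of $M_{n,k}(x,z)$ is therefore free of $x$, which gives
\eqref{eq:weak}. Averaging over $x$ with weights $\pi_n(x)$ shows that
$|\pi_k(z)-\bQ(Z_k=z)|\le\bQ(T_k<n)$ for every $n<k$, so the left side is
zero.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

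\section{Tail triviality via the coupling}\label{sec:tail}

On $E^\TT$ let $\mathcal F_n:=\sigma(X_j;j\le n)$ and
$\mathcal T:=\bigcap_{n\in\TT}\mathcal F_n$. The following is Theorem~2 of
\citet{WL}.

\begin{thm}\label{thm:tail}
The following are equivalent.
\begin{enumerate}
\item $\card(\Pi_M)=1$.
\item $\bP_\pi(A)=\bP_\pi(A)^2=\bP_{\tilde\pi}(A)$ for all
$\pi,\tilde\pi\in\Pi_M$ and $A\in\mathcal T$.
\end{enumerate}
\end{thm}

Proposition~\ref{prop:trivial} gives 1$\Rightarrow$2, by the standard device of
writing a process in terms of independent variables.
Proposition~\ref{prop:unique} gives 2$\Rightarrow$1, by a condensed form of the
martingale argument of \citet{WL}.

\begin{prop}\label{prop:trivial}
If $\Pi_M=\{\pi\}$, then $Z=(Z_k)_{k\in\TT}$ has law $\bP_\pi$, and
$\bP_\pi(A)\in\{0,1\}$ for all $A\in\mathcal T$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main} the coupling is successful and $Z_k$ has law $\pi_k$.
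Letting $n\to-\infty$ in $\Phi_{n,k}=\Phi_k\circ\Phi_{n,k-1}$ gives
$Z_k=\Phi_k(Z_{k-1})$ almost surely. Each $Z_k$ is a measurable function of
$(\Phi_j)_{j\le k}$, so $\Phi_k$ is independent of $(Z_j)_{j<k}$. Thus $Z$ is a
Markov chain with law $\bP_\pi$. For $A\in\mathcal T$, the event $\{Z\in A\}$
lies in $\bigcap_n\sigma(\Phi_j;j\le n)$, and has probability $0$ or $1$ by
Kolmogorov's zero--one law.
\end{proof}

\begin{prop}\label{prop:unique}
If $\pi,\tilde\pi\in\Pi_M$ and $\bP_\pi=\bP_{\tilde\pi}$ on $\mathcal T$, then
$\pi=\tilde\pi$.
\end{prop}

\begin{proof}
Fix $k$ and $z$. The variable $L:=\limsup_{n\to-\infty}M_{n,k}(X_n,z)$ is
$\mathcal T$-measurable. Under $\bP_\pi$, the sequence
$M_{n,k}(X_n,z)=\bP_\pi(X_k=z\mid\mathcal F_n)$, $n\le k$, is a bounded reverse
martingale with mean $\pi_k(z)$. Such a martingale converges almost surely
\citep[Chapter~VII]{Doob}, so $\pi_k(z)=\bE_\pi[L]$ by bounded convergence. The
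same holds for $\tilde\pi$ with the same $L$, and
$\bE_\pi[L]=\bE_{\tilde\pi}[L]$ by hypothesis.
\end{proof}

\section{Application to hidden Markov models}\label{sec:hmm}

\subsection{The model and its conditional kernels}

Let $F$ be a Polish space with a $\sigma$-finite Borel measure $\psi$, and let
$g_n(x,\cdot)$, for $n\in\TT$ and $x\in E$, be probability densities with
respect to $\psi$. Fix $\pi\in\Pi_M$. Under the law $\bP$ of the HMM, the
signal $X$ has law $\bP_\pi$, and given $X$ the observations $(Y_n)_{n\in\TT}$
are independent with densities $g_n(X_n,\cdot)$. Let $P^y$ be any regular
conditional distribution of $X$ given $Y=y$, and let
$\mu^y=(\mu^y_n)_{n\in\TT}$ be its one-dimensional marginals.

For $y\in F^\TT$ set $\phi^y_1:=1$ and
\[
\phi^y_n(x):=\sum_{z\in E}M_n(x,z)g_n(z,y_n)\phi^y_{n+1}(z),\qquad n\in\TT.
\]
Define stochastic matrices $M^y=(M^y_n)_{n\in\TT}$ by
\begin{equation}\label{eq:My}
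\phi^y_n(x)M^y_n(x,z)=M_n(x,z)g_n(z,y_n)\phi^y_{n+1}(z),
\end{equation}
taking $M^y_n(x,\cdot):=M_n(x,\cdot)$ when $\phi^y_n(x)=0$. In that case both
sides of \eqref{eq:My} vanish, so the identity always holds. For
$\pi^y\in\Pi_{M^y}$, let $\bP_{\pi^y}$ be the law of the chain with transitions
$M^y$ and marginals $\pi^y$. The following standard fact is proved in the
appendix.

\begin{lem}\label{lem:conditional}
There is a Borel set $H\subset F^\TT$ with $\bP(Y\in H)=1$ such that
$\mu^y\in\Pi_{M^y}$ and $P^y=\bP_{\mu^y}$ for every $y\in H$.
\end{lem}

\subsection{Conditional ergodicity}

Now run the coupling of Section~\ref{sec:perfect} with $M^y$ in place of $M$.
Since $M^y_n$ depends only on $y_n,\ldots,y_0$, computing $Z_k$ requires only
$y_{T_k+1},\ldots,y_0$.

\begin{thm}\label{thm:hmm}
For each $y\in H$ the following are equivalent.
\begin{enumerate}
\item The coupling for $M^y$ is successful.
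\item $P^y(A)=P^y(A)^2=\bP_{\pi^y}(A)$ for all $A\in\mathcal T$ and
$\pi^y\in\Pi_{M^y}$.
\end{enumerate}
When they hold, $Z$ has law $P^y$. In particular, 1 holds at $y=Y$,
$\bP$-almost surely, if and only if 2 does.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:conditional}, $P^y$ is one of the laws $\bP_{\pi^y}$. So 2 is
condition 2 of Theorem~\ref{thm:tail} for the matrices $M^y$. By
Theorems~\ref{thm:tail} and~\ref{thm:main}, it is equivalent to
$\Pi_{M^y}=\{\mu^y\}$ and hence to 1. Proposition~\ref{prop:trivial} identifies
the law of $Z$.
\end{proof}

The last assertion of the theorem is Theorem~3 of \citet{WL}, who write an
event $A\subset E^\TT$ as $A\times F^\TT$.

\section{Discussion}\label{sec:discussion}

\subsection{Dependent updates}\label{sub:dependent}

Because only \eqref{eq:pairwise} is needed, two uniform variables per time step
are enough, however large $s$ is. Take $U_n,V_n$ independent and uniform on
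$[0,1)$, and obtain $\Phi_n(x)$ by applying the quantile function of
$M_n(x,\cdot)$ to $U_n+xV_n\bmod1$. This is the usual linear construction of
pairwise independent uniform variables.

The $\epsilon^s$ estimate of the earlier proofs is not available in this
generality. Let $s=3$ and let every entry of every $M_n$ be $1/3$. Take
$\Phi_n(1),\Phi_n(2)$ independent and uniform, and define $\Phi_n(3)$ by
\[
\Phi_n(1)+\Phi_n(2)+\Phi_n(3)\equiv1\pmod 3.
\]
Then \eqref{eq:marginal} and \eqref{eq:pairwise} hold and each column of $M_n$
is bounded below by $1/3$, yet $\Phi_n$ is never constant. The coupling is
nonetheless successful by Theorem~\ref{thm:main}.

\subsection{Coalescence times}

Suppose that $\beta(M_{n-\ell,n})\le b<1$ for some $\ell\ge1$ and all $n$, and
put $c:=(1-b)^2/s$. Lemma~\ref{lem:key} and \eqref{eq:union} give
$\bQ(k-T_k>j\ell)\le se^{-cj}$ for integers $j\ge0$, whence
\[
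\bE_{\bQ}[k-T_k]\le\ell\sum_{j\ge0}\min\{1,se^{-cj}\}
\le\ell\Bigl(1+\frac{s(1+\log s)}{(1-b)^2}\Bigr).
\]
When all rows are uniform this is $1+s(1+\log s)$, whereas the $\epsilon^s$
estimate gives $s^s$. In that example two distinct trajectories take $s$ steps
on average to meet, so the factor $s$ cannot be removed.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Conditions 1 and 3 are equivalent because $E$ is finite.

By a diagonal argument, any sequence of times $n\to-\infty$ has a subsequence
along which $M_{n,k}$ converges for every $k$, say to $L_k$. Since
$L_{k-1}M_k=L_k$, we have $(L_k(x,\cdot))_{k\in\TT}\in\Pi_M$ for each $x$. So
$\Pi_M$ is nonempty. Under 2, every limit point of $(M_{n,k})_{n\le k}$
therefore has identical rows, which gives 1. Conversely, for
$\pi,\tilde\pi\in\Pi_M$, both $\pi_k$ and $\tilde\pi_k$ are mixtures of the
rows of $M_{n,k}$. Hence $\|\pi_k-\tilde\pi_k\|\le\beta(M_{n,k})$, and 3
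implies 2.

Under 3, choose the $n_i$ recursively so that $\beta(M_{n_{i+1},n_i})\le1/2$;
this gives 4. For the converse recall that $\beta(KK')\le\beta(K)\beta(K')$,
which follows by applying $|p(f)-q(f)|\le\|p-q\|(\max f-\min f)$ to two rows
$p,q$ of $K$ and $f=K'(\cdot,A)$. Given $k$, fix $i$ with $n_i\le k$. For $j>i$
and $n\le n_j$,
\[
\beta(M_{n,k})\le\prod_{r=i}^{j-1}\beta(M_{n_{r+1},n_r})
\le\exp\Bigl(-\sum_{r=i}^{j-1}\bigl[1-\beta(M_{n_{r+1},n_r})\bigr]\Bigr).
\]
Under 4 the right side tends to zero as $j\to\infty$, which gives 3.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conditional}]
Fix $n<0$. Given $X_n=x_n$ and $(Y_j)_{j\le n}$, the vector
$(X_j,Y_j)_{n<j\le0}$ has density
\[
\prod_{j=n+1}^0M_j(x_{j-1},x_j)g_j(x_j,y_j)
=\phi^y_{n+1}(x_n)\prod_{j=n+1}^0M^y_j(x_{j-1},x_j)
\]
with respect to the product of counting measures and copies of $\psi$. The
equality comes from applying \eqref{eq:My} at times $n+1,\ldots,0$ in turn. The
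last product sums to one over $(x_{n+1},\ldots,x_0)$, and the factor before it
does not involve these variables. That product is therefore the conditional
mass function of $(X_{n+1},\ldots,X_0)$ given $X_n=x_n$ and $Y=y$. It follows
that for almost every $y$,
\[
P^y(X_n=x_n,\ldots,X_0=x_0)=\mu^y_n(x_n)\prod_{j=n+1}^0M^y_j(x_{j-1},x_j).
\]
There are countably many such identities, so the Borel set $H$ on which all of
them hold has probability one. For $y\in H$, summing out every variable except
$x_{n+1}$ gives $\mu^y_{n+1}=\mu^y_nM^y_{n+1}$. Thus $\mu^y\in\Pi_{M^y}$, and
$P^y$ agrees with $\bP_{\mu^y}$ on all cylinder sets.
\end{proof}

\end{document}
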